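\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=17cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\dual}{^\vee}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title{Horrocks' criterion on projective varieties\\ and universal bundles of $\G(k,n)$}
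\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Horrocks' criterion to every simply connected polarized manifold with $H^1_*(\OO)=0$ that carries an Ulrich bundle: for any numerically special Ulrich bundle $U$, a vector bundle $F$ splits if and only if $F\otimes U$ has no intermediate cohomology. On all Grassmannians we also characterize the direct sums of Schur functors of small width of the universal quotient bundle. Finally, on any smooth projective variety, we decide which bundles admit a characterization of this kind.
\end{abstract}

\section{Introduction}

By a theorem of G. Horrocks (see \cite{Hor}), \textit{a vector bundle $F$ on $\Pe^N$ is a direct sum of line bundles exactly when $H^j_*(F)=0$ for $0<j<N$.} On other varieties there are usually many more bundles without intermediate cohomology (aCM bundles). One then looks for auxiliary bundles $T$ such that conditions $H^j_*(F\otimes T)=0$ single out the split ones.

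Such criteria have been found for one family of varieties at a time. G. Ottaviani treated quadrics and Grassmannians in \cite{Ott}, and E. Arrondo and F. Malaspina shortened his list of conditions for $\G(1,n)$ in \cite{AM}. The proofs depend on explicit complexes of homogeneous bundles. Our main result (Theorem \ref{main}) needs neither homogeneity nor such complexes:

\textit{Let $X$ be a simply connected projective manifold of dimension $N\geq2$, polarized by an ample and globally generated $\OO(1)$ with $H^1_*(\OO)=0$. Let $U$ be a numerically special Ulrich bundle on $X$. Then a vector bundle $F$ is a direct sum of line bundles $\OO(t)$ if and only if $H^j_*(F\otimes U)=0$ for $0<j<N$.}

For $X=\Pe^N$ and $U=\OO$ this is Horrocks' theorem. Being numerically special is a condition on $c_1(U)$, which can be achieved whenever $X$ has some Ulrich bundle. So the criterion covers, for instance, all smooth complete intersections of dimension at least two and all Grassmannians. None of its $N-1$ conditions can be removed.

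The proof projects $X$ onto $\Pe^N$. We compare the Harder--Narasimhan filtration of $F$ with the splitting of the direct image of $F\otimes U$, and find that each factor of the filtration attains equality in Bogomolov's inequality. The comparison is an idea of C. Anghel, who applied it to the direct image of an aCM bundle to obtain surfaces without aCM bundles (see \cite{An1} and \cite[\S5]{An2}). What we add is the twist by $U$, which makes the inequality sharp, and the study of the equality case.

The same question can be asked for bundles other than $\OO$. Let $\QQ$ be the universal quotient bundle. E. Arrondo and B. Gra\~na characterized the sums of twists of $\OO$ and $\QQ$ on $\G(1,4)$ (see \cite{AG}). E. Arrondo and A. Tocino did so in \cite{AT} for $\OO,\QQ,\ldots,S^c\QQ$ on $\G(1,n)$, provided $c\leq n-2$. They proposed to extend this to $\G(k,n)$, and expected analogous results on any variety. We answer both points. Theorem \ref{grass} characterizes on $\G(k,n)$ the sums of the $\Sc_\lambda\QQ$ with $\lambda_1-\lambda_{k+1}\leq c$, for each $c\leq n-k-1$. As in \cite{AM} and \cite{AT}, we find direct summands through Serre duality, and we use the complexes of A. Fonarev \cite{Fon}, as suggested in \cite{AT}. For general varieties we prove (Theorem \ref{general}):

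\textit{The sums of twists of given indecomposable bundles can be characterized by vanishing of cohomology if and only if they form a class closed under extensions. One condition $H^1_*(F\otimes T)=0$ is then enough.}

Here the technique is borrowed from the approximation theory of M. Auslander and I. Reiten \cite{AR}.

Section 2 collects what we need about Ulrich bundles, semistable sheaves and Grassmannians. Section 3 contains the splitting criterion. Section 4 deals with the universal bundles of $\G(k,n)$, and section 5 with arbitrary bundles. In the last section we compare our results with the earlier ones and point out their limits.

\section{Preliminaries}

\subsection{Notation and definitions}

We work over $\C$. Throughout, $X$ is a smooth connected projective variety of dimension $N\geq2$, and $\OO(1)$ is an ample and globally generated line bundle, of class $H$ and degree $d=H^N$. We fix a finite flat map $\pi:X\to\Pe^N$ given by $N+1$ general sections of $\OO(1)$. We write $H^j_*(F)=\bigoplus_{t\in\Z}H^j(F(t))$, and similarly $\Hom_*$. A bundle \textit{splits} if it is a direct sum of line bundles $\OO(t)$.

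For a coherent sheaf $G$ of rank $r>0$ we set
$$\mu(G)=\frac{c_1(G)\cdot H^{N-1}}{rd},\qquad q(G)=\frac{2\ch_2(G)\cdot H^{N-2}}{d}.$$
Thus $\mu(\OO(t))=t$, $q(\OO(t))=t^2$, and $q$ is additive on exact sequences. Semistability always refers to $\mu$.

\subsection{Ulrich bundles}

\begin{defn}
A vector bundle $U$ of rank $e>0$ is \textit{Ulrich} if $U(-1),\ldots,U(-N)$ have no cohomology. Equivalently, $\pi_*U\simeq\OO_{\Pe^N}^{ed}$ (see \cite[\S2]{ESW}). It is \textit{numerically special} if moreover $2c_1(U)$ is numerically equivalent to $e(K_X+(N+1)H)$.
\end{defn}

\begin{remark}\label{special}
If $U$ is Ulrich, so is $U'=U\dual\otimes\omega_X(N+1)$ by Serre duality, and $U\oplus U'$ is numerically special. If $X$ has Picard number one, every Ulrich bundle is numerically special, because the class $u_1$ in the next proof always satisfies $u_1\cdot H^{N-1}=0$.
\end{remark}

\begin{lem}\label{grr}
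Let $U$ be a numerically special Ulrich bundle of rank $e$ and $G$ a coherent sheaf of rank $r>0$. If $h$ is the hyperplane class of $\Pe^N$, then
$$\ch\big(\pi_*(G\otimes U)\big)=ed\Big(r+r\mu(G)\,h+\frac{q(G)}2\,h^2+\ldots\Big).$$
\end{lem}
\begin{proof}
Put $u=\ch(U)\td(X)\,\pi^*\td(\Pe^N)^{-1}=e+u_1+u_2+\ldots$ By Grothendieck--Riemann--Roch, the left-hand side is $\pi_*(\ch(G)u)$. Taking $G=\OO$ gives $\pi_*u=ed$, hence $u_1\cdot H^{N-1}=u_2\cdot H^{N-2}=0$. Moreover $u_1=c_1(U)-\frac e2(K_X+(N+1)H)$ is numerically trivial, so $c_1(G)\cdot u_1\cdot H^{N-2}=0$. Therefore $\pi_*(\ch(G)u)$ agrees with $e\,\pi_*\ch(G)$ up to degree two.
\end{proof}

\subsection{Semistable sheaves}

A bundle is \textit{numerically flat} if it is an iterated extension of unitary flat bundles. When $X$ is simply connected, unitary flat bundles are trivial and $H^1(\OO)=0$, so numerically flat bundles are trivial. We use two known results about a torsion-free semistable sheaf $G$ of rank $r$:
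\begin{itemize}
\item (Bogomolov, see \cite[\S7.3]{HL}) $2r\ch_2(G)\cdot H^{N-2}\leq c_1(G)^2\cdot H^{N-2}$.
\item (\cite[Theorem 2]{Sim} together with \cite{UY}) If $G$ is reflexive and $\mu(G)=q(G)=0$, then $G$ is locally free and numerically flat.
\end{itemize}

\begin{prop}\label{bog}
Let $G$ be a torsion-free semistable sheaf of rank $r$ and slope $\mu$. Then $q(G)\leq r\mu^2$. If equality holds, then:
\begin{description}
\item[(i)] $G$ is locally free outside a set of codimension at least three;
\item[(ii)] if $G$ is reflexive and $\mu\in\Z$, then $G(-\mu)$ is a numerically flat bundle.
\end{description}
\end{prop}
\begin{proof}
The reflexive hull $G^{\vee\vee}$ is semistable with the same $c_1$. The Hodge index theorem gives $c_1(G)^2\cdot H^{N-2}\leq r^2\mu^2d$, so $q(G^{\vee\vee})\leq r\mu^2$ by Bogomolov's inequality. If $Z$ is the effective cycle of codimension two associated with $G^{\vee\vee}/G$, then $q(G)=q(G^{\vee\vee})-\frac2dZ\cdot H^{N-2}$. This proves the inequality. Equality forces $Z=0$, which gives (i), since reflexive sheaves on $X$ are locally free in codimension two. For (ii), note that $G(-\mu)$ has slope zero and $q(G(-\mu))=q(G)-r\mu^2=0$.
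\end{proof}

\subsection{Schur functors and Bott's theorem}

Let $\G(k,n)$ be the Grassmannian of $k$-planes in $\Pe^n=\Pe(V)$, with universal sequence $0\to\s\dual\to V\otimes\OO\to\QQ\to0$ and $\OO(1)=\det\QQ$. On it we always write
$$a=k+1,\qquad b=n-k,\qquad m=n+1.$$
So $\QQ$ has rank $a$, $\s$ has rank $b$, $N=ab$ and the canonical bundle is $\OO(-m)$. For integers $\lambda_1\geq\ldots\geq\lambda_a$ we have the Schur functor $\Sc_\lambda\QQ$, whose \textit{width} is $\lambda_1-\lambda_a$. Twisting by $\OO(t)$ adds $t$ to every $\lambda_i$. Bott's theorem (see \cite[\S4.1]{Wey}) takes the following form.

\begin{prop}\label{bott}
If one of the numbers $\lambda_l+a-l$ lies in $[-b,-1]$, then $\Sc_\lambda\QQ$ has no cohomology. Otherwise its only nonzero cohomology is $H^{ib}$, where $i$ counts how many of those numbers are smaller than $-b$. In particular, for $0<i<a$,
$$H^{ib}(\Sc_\lambda\QQ)\neq0\quad\Longrightarrow\quad\lambda_{a-i}-\lambda_{a-i+1}\geq b.$$
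\end{prop}

\begin{example}\label{ulrichgr}
For $\lambda=(b-1)\cdot(k,k-1,\ldots,1,0)$ those numbers are $0,b,\ldots,(a-1)b$. Hence $\Sc_\lambda\QQ$ is Ulrich (see also \cite{CM}).
\end{example}

\subsection{Staircase complexes}

\begin{notation}
Given a set of integers $w=\{w_1<\ldots<w_a\}$, let $E_w=\Sc_\lambda\QQ$, where $\lambda$ is defined by $w=\{\lambda_l+a-l\}_l$. The width of $E_w$ is $w_a-w_1-a+1$. We call $w$ \textit{short} if $w_a-w_1<m$, that is, if the width is at most $b$. The \textit{rotation} of a short set $w$ is the short set
$$w^+=\{w_2,\ldots,w_a,w_1+m\}.$$
Rotation is a bijection of the short sets. The \textit{initial run} (resp. \textit{final run}) of $w$ is the longest string of consecutive integers in $w$ containing $w_1$ (resp. $w_a$). We get $w^\uparrow$ from $w$ by adding one to each element of the initial run, and $w^\downarrow$ by subtracting one from each element of the final run.
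\end{notation}

With this notation, and up to a twist, Proposition 5.3 of \cite{Fon} reads as follows.

\begin{prop}\label{stair}
Let $w$ be short, let $y=w\setminus\{w_1\}$, and let $u_1<\ldots<u_b$ be the integers strictly between $w_1$ and $w_1+m$ that are not in $y$. There is an exact sequence
$$0\to E_w\to P_1\to\ldots\to P_b\to E_{w^+}\to0,\qquad P_j=\textstyle\bigwedge^{w_1+m-u_j}V\otimes E_{y\cup\{u_j\}}.$$
\end{prop}

All the sets $y\cup\{u_j\}$ are short. The first one is $w^\uparrow$ and the last one is $(w^+)^\downarrow$.

\section{Splitting criterion}

We begin with a statement that makes no assumption on the topology of $X$.

\begin{thm}\label{flat}
Let $U$ be a numerically special Ulrich bundle on $X$, and let $F$ be a vector bundle such that $F\otimes U$ has no intermediate cohomology. Then every Harder--Narasimhan factor $G_i$ of $F$ has integer slope $\mu_i$, and $G_i(-\mu_i)$ is a numerically flat bundle.
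\end{thm}

\begin{proof}
Let $0=F_0\subset\ldots\subset F_s=F$ be the Harder--Narasimhan filtration. Its factors $G_i=F_i/F_{i-1}$ are torsion-free and semistable, with ranks $r_i$ and slopes $\mu_1>\ldots>\mu_s$. Let $e$ be the rank of $U$ and put $n_i=ed(r_1+\ldots+r_i)$.

The bundle $\pi_*(F\otimes U)$ has no intermediate cohomology. By Horrocks' theorem,
$$\pi_*(F\otimes U)=\bigoplus_{j=1}^{n_s}\OO_{\Pe^N}(x_j),\qquad x_1\geq\ldots\geq x_{n_s}.$$
Let $y_1\geq\ldots\geq y_{n_s}$ be the list in which each $\mu_i$ is repeated $edr_i$ times. We show that the two lists coincide.

The sheaf $\pi_*(F_i\otimes U)$ is a subsheaf of $\pi_*(F\otimes U)$. By Lemma \ref{grr} it has rank $n_i$ and degree $y_1+\ldots+y_{n_i}$. Its determinant has a nonzero map to $\bigwedge^{n_i}\big(\bigoplus\OO(x_j)\big)$, so its degree is at most $x_1+\ldots+x_{n_i}$. Hence the numbers
$$D_i=\sum_{j\leq n_i}(x_j-y_j)$$
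are nonnegative, and $D_s=0$. Summation by parts gives
\begin{equation}\label{first}
\sum_jx_j^2-\sum_jy_j^2=\sum_j(x_j-y_j)^2+2\sum_{i<s}(\mu_i-\mu_{i+1})D_i\ \geq\ \sum_j(x_j-y_j)^2.
\end{equation}
On the other hand, Lemma \ref{grr} and Proposition \ref{bog} give
\begin{equation}\label{second}
\sum_jx_j^2=ed\,q(F)=ed\sum_iq(G_i)\ \leq\ ed\sum_ir_i\mu_i^2=\sum_jy_j^2.
\end{equation}
From (\ref{first}) and (\ref{second}) we get $x_j=y_j$ for all $j$. So every $\mu_i$ is an integer, and $q(G_i)=r_i\mu_i^2$ for every $i$. By Proposition \ref{bog}(i), all the $G_i$ are locally free outside a set of codimension at least three.

We now prove by induction on $i$ that $G_i(-\mu_i)$ is a numerically flat bundle. By the induction hypothesis $F_{i-1}$ is locally free. Thus $F/F_{i-1}$ has projective dimension at most one, and so it has depth at least two at every point of codimension at least three. At the other points it is locally free, being an iterated extension of $G_i,\ldots,G_s$. Hence $F/F_{i-1}$ is reflexive. Then $G_i$ is reflexive too, as the kernel of the map from $F/F_{i-1}$ to the torsion-free sheaf $F/F_i$. Proposition \ref{bog}(ii) completes the induction.
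\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Assume that $X$ is simply connected, and let $U$ be a numerically special Ulrich bundle on $X$. For a vector bundle $F$ the following are equivalent:
\begin{description}
\item[(a)] $H^1_*(F\otimes U)=H^2_*(F\otimes U)=\ldots=H^{N-1}_*(F\otimes U)=0$;
\item[(b)] $F$ is an iterated extension of line bundles $\OO(t)$.
\end{description}
If moreover $H^1(\OO(t))=0$ for all $t>0$, they hold if and only if $F$ splits.
\end{thm}

\begin{proof}
Since $\pi_*U$ is trivial, $U$ has no intermediate cohomology, so (b) implies (a). If (a) holds, Theorem \ref{flat} gives $G_i\simeq\OO(\mu_i)^{r_i}$, which is (b). The extensions between these factors are governed by the groups $H^1(\OO(\mu_i-\mu_l))$ with $i<l$. As $\mu_i>\mu_l$, the last assertion follows.
\end{proof}

\begin{cor}\label{corgr}
Let $\lambda=(n-k-1)\cdot(k,k-1,\ldots,1,0)$. A vector bundle $F$ on $\G(k,n)$ splits if and only if $F\otimes\Sc_\lambda\QQ$ has no intermediate cohomology.
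\end{cor}
\begin{proof}
Use Example \ref{ulrichgr} and Remark \ref{special}.
\end{proof}

\begin{cor}
On every smooth complete intersection of dimension at least two there is an aCM bundle $U$ such that a vector bundle $F$ splits if and only if $F\otimes U$ has no intermediate cohomology.
\end{cor}
\begin{proof}
Such a variety is simply connected and has $H^1_*(\OO)=0$. It carries an Ulrich bundle by \cite{HUB}, hence a numerically special one by Remark \ref{special}.
\end{proof}

\begin{remark}
Theorem \ref{main} is sharp in three ways.
\begin{itemize}
\item Every condition in (a) is needed. For $0<j<N$ take $F=\pi^*\Omega^j_{\Pe^N}$. Then $\pi_*(F\otimes U)$ is a sum of copies of $\Omega^j_{\Pe^N}$, so $F$ fails the $j$-th condition and no other.
\item The hypothesis on $c_1(U)$ is needed. On $\Pe^1\times\Pe^1$ polarized by $\OO(1,1)$, the bundle $U=\OO(1,0)$ is Ulrich, and $F=\OO(-1,0)$ satisfies (a) but not (b).
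\item Flat factors do occur in general. If $H^1(\OO)\neq0$ and $F$ is a general element of $\mathrm{Pic}^0(X)$, then $F\otimes U$ is Ulrich by semicontinuity.
\end{itemize}
\end{remark}

\section{Universal bundles of $\G(k,n)$}

We now allow other Schur functors of $\QQ$ as direct summands. After $a$ rotations a short set $z$ becomes $z+m$. So $a$ staircase complexes can be joined into an element of $\Ext^N(E_z(m),E_z)$. If this element does not kill some map $E_z\to F$, Serre duality shows that $E_z$ is a direct summand of $F$.

The difficulty lies in the degrees $b,2b,\ldots,kb$, in which Schur functors of $\QQ$ may have cohomology, so that we cannot simply assume the vanishings we need. For $k=1$ there is one such degree, and \cite{AT} approaches it from both ends. In general we will obtain the missing vanishings from an extremal choice of $z$.

\subsection{Previous lemmas}

In this subsection $F$ is a vector bundle on $\G(k,n)$ such that, for all short $w$:
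\begin{description}
\item[(A)] $\Ext^j(E_w,F)=0$ if $b$ does not divide $j$;
\item[(B)] $\Ext^{ib}(E_w,F)=0$ if $0<i<a$ and $w_{a-i+1}=w_{a-i}+1$.
\end{description}

\begin{lem}\label{delta}
Let $w$ be short and $i\geq0$. Consider the Yoneda product with the staircase complex,
$$\delta:\Ext^{ib}(E_w,F)\longrightarrow\Ext^{(i+1)b}(E_{w^+},F).$$
It is injective if $\Ext^{ib}(E_{w^\uparrow},F)=0$, and surjective if $\Ext^{(i+1)b}(E_{(w^+)^\downarrow},F)=0$.
\end{lem}

\begin{proof}
Cut the complex of Proposition \ref{stair} into sequences $0\to Z_{j-1}\to P_j\to Z_j\to0$, with $Z_0=E_w$ and $Z_b=E_{w^+}$. Then $\delta$ is the composition, for $j=1,\ldots,b$, of the middle maps in
$$\Ext^{ib+j-1}(P_j,F)\to\Ext^{ib+j-1}(Z_{j-1},F)\to\Ext^{ib+j}(Z_j,F)\to\Ext^{ib+j}(P_j,F).$$
By (A), the first group is zero for $j>1$ and the last one is zero for $j<b$. The two remaining groups vanish under the respective hypotheses of the statement.
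\end{proof}

The next lemma turns cohomology in a critical degree into a map to $F$.

\begin{lem}\label{descend}
Let $0\leq i<a$, and let $v$ be short with $\Ext^{ib}(E_v,F)\neq0$. Then there is a short set $z$ such that
$$\Hom(E_z,F)\neq0\qquad\text{and}\qquad(z_{i+1},\ldots,z_a)=(v_1,\ldots,v_{a-i}).$$
\end{lem}

\begin{proof}
We use induction on $i$. For $i=0$ take $z=v$. Let $i>0$. Among the finitely many short sets with the same first $a-i$ elements as $v$ and with nonzero $\Ext^{ib}$, choose one with the least sum of elements, and call it again $v$.

By (B) we have $v_{a-i+1}>v_{a-i}+1$, so the final run of $v$ lies within its last $i$ elements. Hence the short set $v^\downarrow$ has the same first $a-i$ elements as $v$, and a smaller sum. It follows that $\Ext^{ib}(E_{v^\downarrow},F)=0$.

Write $v=w^+$, where $w=\{v_a-m,v_1,\ldots,v_{a-1}\}$. By Lemma \ref{delta}, $\Ext^{(i-1)b}(E_w,F)$ maps onto $\Ext^{ib}(E_v,F)$, so it is not zero. The induction hypothesis gives a short $z$ with $\Hom(E_z,F)\neq0$ and
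$$(z_i,\ldots,z_a)=(w_1,\ldots,w_{a-i+1})=(v_a-m,v_1,\ldots,v_{a-i}),$$
as required.
\end{proof}

\begin{prop}\label{summand}
If $F\neq0$, there is a short set $z$ such that $E_z$ is a direct summand of $F$ and $\Ext^b(E_{z^+},F)\neq0$.
\end{prop}

\begin{proof}
There are finitely many short sets up to translation. So the short sets $z$ with $\Hom(E_z,F)\neq0$ form a nonempty family in which $z_a$ is bounded above. Choose $z$ in this family with $(z_a,z_{a-1},\ldots,z_1)$ lexicographically largest. Its $i$-th rotation is
$$z^{(i)}=\{z_{i+1},\ldots,z_a,z_1+m,\ldots,z_i+m\}.$$

Fix $0\leq i<a$ and put $v=(z^{(i)})^\uparrow$. Then $v_l\geq z_{i+l}$ for $1\leq l\leq a-i$, with strict inequality for $l=1$. If $\Ext^{ib}(E_v,F)$ were not zero, Lemma \ref{descend} would give a member of the family larger than $z$. So this group vanishes, and by Lemma \ref{delta} all the maps
$$\Hom(E_z,F)\to\Ext^b(E_{z^{(1)}},F)\to\ldots\to\Ext^{ab}(E_{z^{(a)}},F)=\Ext^N(E_z(m),F)$$
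are injective. In particular $\Ext^b(E_{z^+},F)\neq0$.

The composition has the form $f\mapsto f\circ\varepsilon$, for a fixed $\varepsilon\in\Ext^N(E_z(m),E_z)$. Take a nonzero $f:E_z\to F$. By Serre duality, the pairing
$$\Hom(F,E_z)\times\Ext^N(E_z(m),F)\to\Ext^N(E_z(m),E_z)\to H^N(\OO(-m)),$$
given by composition and trace, is perfect. Thus there is $g:F\to E_z$ with $g\circ f\circ\varepsilon\neq0$, and so $g\circ f\neq0$. Irreducible homogeneous bundles are stable (see \cite{Ume}), hence simple. Therefore $g\circ f$ is an automorphism of $E_z$.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{grass}
Fix $c\in\{0,1,\ldots,n-k-1\}$. A vector bundle $F$ on $\G(k,n)$ is a direct sum of bundles $\Sc_\lambda\QQ$ of width at most $c$ if and only if, for every partition $n-k\geq\eta_1\geq\ldots\geq\eta_{k+1}=0$:
\begin{description}
\item[(a)] $H^j_*(F\otimes\Sc_\eta\QQ)=0$ whenever $n-k$ does not divide $j$;
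\item[(b)] $H^{i(n-k)}_*(F\otimes\Sc_\eta\QQ)=0$ whenever $1\leq i\leq k$ and $\eta_{k+1-i}-\eta_{k+2-i}<n-k-c$.
\end{description}
\end{thm}

\begin{proof}
Let $\Sc_\lambda\QQ$ have width at most $c$, and let $\Sc_\nu\QQ$ be a summand of $\Sc_\lambda\QQ\otimes\Sc_\eta\QQ$. Then $\nu-\eta$ is a weight of $\Sc_\lambda\C^a$, so its entries lie in $[\lambda_a,\lambda_1]$. Hence
$$\nu_{a-i}-\nu_{a-i+1}\leq\eta_{a-i}-\eta_{a-i+1}+c,$$
and (a) and (b) follow from Proposition \ref{bott}.

Conversely, assume (a) and (b). For short $w$, the bundle $E_w\dual$ is a twist of one of the $\Sc_\eta\QQ$ in the statement, with $\eta_{a-i}-\eta_{a-i+1}=w_{a-i+1}-w_{a-i}-1$. So (a) is condition (A), while (b) says that
\begin{equation}\label{gap}
\Ext^{ib}(E_w,F)=0\qquad\text{if }0<i<a\text{ and }w_{a-i+1}-w_{a-i}\leq b-c.
\end{equation}
Since $b-c\geq1$, this contains (B). If $F\neq0$, Proposition \ref{summand} gives $F=E_z\oplus F'$ with $\Ext^b(E_{z^+},F)\neq0$.

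If $a=1$, then $E_z$ has width zero. If $a>1$, we apply (\ref{gap}) with $i=1$ and $w=z^+$ to get $z_1+m-z_a>b-c$. This means that the width $z_a-z_1-a+1$ is at most $c$. As $F'$ also satisfies (a) and (b), we conclude by induction on the rank.
\end{proof}

\section{Arbitrary bundles on arbitrary varieties}

We return to a general $X$, with no assumption on its topology or its Ulrich bundles. For a vector bundle $E\neq0$, let $\langle E\rangle$ be the class of finite direct sums of twists of direct summands of $E$.

\begin{defn}
We say that $E$ has a \textit{cohomological characterization} if there is a family, possibly infinite, of integers $j_\alpha$ and vector bundles $T_\alpha$ such that a vector bundle $F$ lies in $\langle E\rangle$ exactly when $H^{j_\alpha}_*(F\otimes T_\alpha)=0$ for all $\alpha$.
\end{defn}

\subsection{The test bundle}

Let $R=H^0_*(\OO)$, with irrelevant ideal $R_+$, and let $\Lambda=\Hom_*(E,E)$, a finite graded $R$-algebra. Let $J\subset\Lambda$ be its graded radical, which is the preimage of the radical of the finite-dimensional algebra $\Lambda/R_+\Lambda$. For every bundle $F$, the graded right $\Lambda$-module $\Hom_*(E,F)$ is finitely generated. The functor $\Hom_*(E,-)$ identifies $\langle E\rangle$ with the finitely generated graded projective modules.

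Let $\alpha:E\to C_1=\bigoplus E(t_l)$ be a map whose components generate $J$ over $R$. Every homogeneous element of $J$ factors through $\alpha$. For $t\gg0$, the ideal $J$ contains all maps $E\to E(t)$ and $E\dual\otimes E(t)$ is globally generated. So $\alpha$ is injective on fibers, and we have an exact sequence of bundles
$$0\to E\stackrel\alpha\longrightarrow C_1\stackrel p\longrightarrow Z\to0.$$

In the same way, generators of the $R$-module $\Hom_*(Z,E)$ give a map $\beta:Z\to C_2$, with $C_2\in\langle E\rangle$, through which every map from $Z$ to a member of $\langle E\rangle$ factors. Any such $\beta$ is injective on fibers. We choose one with $C_2$ of the least possible rank, and define a bundle $K$ by
$$0\to Z\stackrel\beta\longrightarrow C_2\longrightarrow K\to0.$$

The following is a case of Wakamatsu's lemma (see \cite{AR}). We include the argument.

\begin{lem}\label{wak}
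If $\langle E\rangle$ is closed under extensions, then $\Ext^1(K,C)=0$ for all $C\in\langle E\rangle$.
\end{lem}

\begin{proof}
An endomorphism $\theta$ of $C_2$ with $\theta\beta=\beta$ is invertible. Otherwise, by Fitting's lemma, the image of a high power of $\theta$ would be a proper direct summand of $C_2$ containing $\beta(Z)$, against the choice of $\beta$.

Take an extension $0\to C\to Y\to K\to0$ and form $Y'=Y\times_KC_2$, with projection $\rho:Y'\to C_2$. This is an extension of $C_2$ by $C$, so $Y'\in\langle E\rangle$. Hence the map $\gamma=(0,\beta):Z\to Y'$, whose cokernel is $Y$, can be written as $\gamma=\sigma\beta$ with $\sigma:C_2\to Y'$. Since $\rho\sigma\beta=\beta$, the map $\rho\sigma$ is invertible. Then $\sigma'=\sigma(\rho\sigma)^{-1}$ is a section of $\rho$ with $\sigma'\beta=\gamma$. On cokernels it induces a section $K\to Y$.
\end{proof}

\begin{lem}\label{test}
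If $F$ is a vector bundle with $H^1_*(F\otimes K\dual)=0$, then $F\in\langle E\rangle$.
\end{lem}

\begin{proof}
A projective cover of $\Hom_*(E,F)$ corresponds to a map $f:P\to F$ with $P\in\langle E\rangle$. Every map from a member of $\langle E\rangle$ to $F$ lifts to $P$, and in particular $f$ is surjective. Its kernel $M$ is a bundle such that
$$\Hom_*(E,M)\subset\Hom_*(E,P)\,J.$$
We have to show that $M=0$.

Take a homogeneous element $g$ of $\Hom_*(E,M)$. After twisting $F$, $P$ and $M$, we may assume that $g$ has degree zero. By the inclusion above, $g=h\alpha$ for some $h:C_1\to P$. Since $fh\alpha=0$, we have $fh=\varphi p$ for some $\varphi:Z\to F$. As $\Ext^1(K,F)=0$, the map $\varphi$ extends to $C_2$, and this extension lifts to a map $\psi:C_2\to P$. So $f\psi\beta=\varphi$.

Now $h'=h-\psi\beta p$ satisfies $fh'=0$ and $h'\alpha=g$. That is, $g$ factors through $\alpha$ as a map to $M$. The components of $\alpha$ lie in $J$, so we have proved that $\Hom_*(E,M)=\Hom_*(E,M)\,J$. By Nakayama's lemma this module is zero, and therefore $M=0$.
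\end{proof}

\subsection{Existence of a characterization}

\begin{thm}\label{general}
For a vector bundle $E\neq0$ on $X$ the following are equivalent:
\begin{description}
\item[(a)] $E$ has a cohomological characterization;
\item[(b)] $\langle E\rangle$ is closed under extensions;
\item[(c)] there is a vector bundle $T$ such that a vector bundle $F$ lies in $\langle E\rangle$ if and only if $H^1_*(F\otimes T)=0$.
\end{description}
In particular, they hold if $H^1_*(E\dual\otimes E)=0$.
\end{thm}

\begin{proof}
Each condition $H^j_*(F\otimes T)=0$ is preserved under extensions, so (a) implies (b). By Lemmas \ref{wak} and \ref{test}, (b) implies (c) with $T=K\dual$. Finally, (c) is a special case of (a).
\end{proof}

On Grassmannians this settles the question for all irreducible homogeneous bundles, with no bound on the width.

\begin{cor}\label{irred}
Consider $\G(k,n)$ with $1\leq k\leq n-2$.
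\begin{description}
\item[(i)] Every finite direct sum of Schur functors of $\QQ$ has a cohomological characterization. The same holds for $\s$.
\item[(ii)] If neither $\Sc_\lambda\QQ$ nor $\Sc_\eta\s\dual$ is a line bundle, then $E=\Sc_\lambda\QQ\otimes\Sc_\eta\s\dual$ has no cohomological characterization.
\end{description}
\end{cor}

\begin{proof}
Since $b\geq2$, no Schur functor of $\QQ$ has a nonzero $H^1$, by Proposition \ref{bott}. This gives (i) for $\QQ$, and the isomorphism $\G(k,n)\simeq\G(n-k-1,n)$ gives it for $\s$.

In case (ii), $E\dual\otimes E$ has the direct summand $\Sc_{(1,0,\ldots,0,-1)}\QQ\otimes\Sc_{(1,0,\ldots,0,-1)}\s\dual$. By Bott's theorem for general irreducible bundles (see \cite[\S4.1]{Wey}), its $H^1$ is $\Sc_{(1,0,\ldots,0,-1)}V\neq0$. So there is a nonsplit extension $0\to E\to Y\to E\to0$. As $E$ is stable, $Y$ is semistable and $\dim\Hom(E,Y)=1$. The only semistable member of $\langle E\rangle$ with the rank and slope of $Y$ is $E\oplus E$. Hence $Y\notin\langle E\rangle$, and Theorem \ref{general} applies.
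\end{proof}

\section{Final remarks}

\subsection{Comparison with the earlier criteria}

On $\G(1,n)$, Corollary \ref{corgr} says that $F$ splits if and only if $F\otimes S^{n-2}\QQ$ is aCM. These are $2n-3$ conditions, as many as in \cite{AM}, but they all involve the same bundle. On a quadric, the Ulrich bundles are built from spinor bundles, and Theorem \ref{main} becomes a variant of the criterion in \cite{Ott}.

For $k=1$, Theorem \ref{grass} characterizes the same classes as \cite{AT}, although the list of conditions given there is shorter. The classes with $c>n-2$, which the method of \cite{AT} does not reach, are covered by Corollary \ref{irred}.

\subsection{The Serre extension of $\G(k,n)$}

Section 5.2 of \cite{AT} looks for an exact sequence with aCM terms that represents a generator of $H^N(\OO(-m))$. The proof of Proposition \ref{summand} with $F=\OO$ provides one. Here $z=\{0,\ldots,a-1\}$, and the class $\varepsilon$ is not zero. The inner terms are sums of copies of the bundles $E_w$ with
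$$w=\{i+1,\ldots,a-1\}\cup\{u\}\cup\{m,\ldots,m+i-1\},\qquad0\leq i<a,\quad a\leq u<m.$$
Consecutive elements of such a set differ by at most $b$, so $E_w$ is aCM by Proposition \ref{bott}. Up to twist, these are the terms predicted in \cite{AT}.

\subsection{Limits of the results}

Theorem \ref{main} needs an Ulrich bundle, and some polarized varieties have none (see \cite{An1} and \cite{An2}). If $H^1_*(\OO)=0$, Theorem \ref{general} still gives a splitting criterion on them, but its test bundle is in general large and not aCM. None of our results classifies the aCM bundles on $\G(k,n)$.

\end{document}
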